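\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\Hcal{\mathcal H}
\newcommand\Ical{\mathcal I}
\newcommand\tri{\triangle}
\newcommand\cfg{\mathit{cfg}}
\newcommand\conf{\operatorname{Conf}}
\newcommand\ev{\operatorname{ev}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sp{\operatorname{Sp}}

\newtheorem{atheorem}{Theorem}
\renewcommand\theatheorem{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Surface configuration kernels via the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

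\begin{document}

\begin{abstract}
The group algebra of a genus $g$ surface group maps to the $n$th rational cohomology of the space of $n$ distinct ordered points on the once-punctured surface. Stavrou showed that, in large genus, the $k$th graded piece of the kernel is the part of symplectic weight at most $3k-2(n+1)$. We give a short proof, valid for $g\ge k$. It replaces the construction of dual submanifolds by the observation that the kernel is stable under the Torelli group. We also shorten the passage from this theorem to its consequences for the Johnson filtration.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g,n\ge1$. Let $\Sigma_g$ be a closed oriented surface of genus $g$ with a base point $*$, and put $\Sigma_{g,*}=\Sigma_g\setminus\{*\}$ and $\pi=\pi_1(\Sigma_g,*)$. Write $\conf_n(U)$ for the space of $n$-tuples of distinct points of a space $U$. The mapping class group $\Gamma$ of $\Sigma_{g,*}$ acts on $H^n(\conf_n(\Sigma_{g,*});\QQ)$, with kernel $J^\cfg(n)$. It also acts on the largest class-$n$ nilpotent quotient of $\pi$, with kernel the \emph{Johnson subgroup} $J(n)$. Building on work of Moriyama \cite{Moriyama}, Bianchi, Miller and Wilson \cite{BMW} proved that $J(n)\subset J^\cfg(n)$. Looijenga and Stavrou \cite{LS} found that the inclusion can be strict, and Stavrou \cite{Stavrou} measured the difference. This paper gives simpler proofs of Stavrou's four theorems, whose lettering we keep.

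Let $\Ical\subset\QQ\pi$ be the augmentation ideal. The two subgroups are compared by means of an equivariant map
\[
\tri^n:\QQ\pi/\Ical^{n+1}\longrightarrow H^n(\conf_n(\Sigma_{g,*});\QQ),
\]
whose image $\Ical_n^\cfg$ is filtered by the subspaces $\tri^n(\Ical^k)$. Put
\[
A_k=\Ical^k/\Ical^{k+1},\qquad K_k=\ker\big(\gr_k\tri^n:A_k\twoheadrightarrow\gr_k\Ical^\cfg_n\big).
\]
These are representations of $\Sp_{2g}(\ZZ)$, and $A_1=H:=H_1(\Sigma_g;\QQ)$. They are \emph{algebraic}, meaning that they are sums of irreducible summands of tensor powers of $H$. The first power in which an irreducible occurs is its \emph{weight}, and $V^{\le w}$ denotes the sum of the irreducibles of weight at most $w$ in $V$. For a lattice $L$ in $V$ we put $L^{\le w}=L\cap V^{\le w}$. The first two theorems concern the last step of each filtration and hold in every genus.

\begin{atheorem}\label{A}
We have $K_n=A_n^{\le n-2}$.
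\end{atheorem}

\begin{atheorem}\label{B}
For $n\ge2$, we have $(J(n-1)/J(n))^{\le n-3}\subset J^\cfg(n)/J(n)$.
\end{atheorem}

The main theorem treats all graded pieces.

\begin{atheorem}\label{C}
Let $1\le k\le n$. Then $K_k\supset A_k^{\le 3k-2(n+1)}$, with equality if $g\ge k$.
\end{atheorem}

\begin{remark}
This is the statement in the introduction of \cite{Stavrou}. The proof of equality given there assumes $g\ge n$. Ours covers the whole range $g\ge k$.
\end{remark}

For the last theorem, let $C_k$ be the image of $J^\cfg(n)$ in $\Gamma/J(k)$, and put $L_k=(J(k-1)/J(k))^{\le 3k-2(n+1)-1}$.

\begin{atheorem}\label{D}
In the sequence of surjections
\[
J^\cfg(n)/J(n)=C_n\xrightarrow{f_n}C_{n-1}\xrightarrow{f_{n-1}}\cdots\xrightarrow{f_2}C_1,
\]
each $\ker f_k$ is a subgroup of the finitely generated free abelian group $J(k-1)/J(k)$. It contains the copy $N\cdot L_k$ of $L_k$ for some integer $N\ge1$. If $g\ge k+1$, this copy has finite index in $\ker f_k$.
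\end{atheorem}

In \cite{Stavrou} the maps are only required to have finite cokernel, and the last assertion assumes $g\ge\max(n,k+1)$; see also Remark \ref{rem:compare}.

\subsection{The method}
The hard part of Theorem \ref{C} is the equality. In \cite[\S4]{Stavrou} it is obtained by gluing together closed submanifolds of configuration spaces and computing their signed intersections with the image of $\tri^n$.

We use instead that $\ker\tri^n$ is stable under the Torelli group $J(1)$. A highest weight vector of weight $k-2r$ in $A_k$ is a combination of diagrams with $r$ chords. Acting by a suitable element of $J(1)$ removes one chord and raises the degree by one. After $r$ steps we reach a non-zero polynomial of degree $k+r$ in one half of a symplectic basis. If $k+r\le n$, such a polynomial is detected by mapping the surface to a wedge of circles.

\subsection{Earlier work}
The inclusion in Theorem \ref{C} is proved by Stavrou's pigeonhole argument \cite[\S3.3]{Stavrou}, and the use of chord diagrams for highest weight vectors follows \cite[\S3.2]{Stavrou}. We include both arguments and assume no result of that paper. Lemma \ref{lem:wedge} is the easy graded form of Moriyama's injectivity theorem \cite{Moriyama}. Describing Johnson homomorphisms by diagrams is standard \cite{GL}, and Levine \cite{Levine} combined them with the free quotient of $\pi$ for other purposes. Stavrou's study \cite{StavrouInv} of mapping class group invariants in the truncated group ring concerns a question close to the letter-free case of Lemma \ref{lem:nonzero}. Dupont and Hain \cite{DH} approach the action on the cohomology of configuration spaces through Hodge theory; we have seen only excerpts of their paper and use nothing from it.

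\subsection{Structure of the paper}
Section \ref{sec:recall} lists the known facts that we use. Section \ref{sec:kernel} reduces Theorems \ref{A} and \ref{C} to Theorem \ref{thm:key}, which is proved in Section \ref{sec:chords}. Section \ref{sec:johnson} deduces Theorems \ref{B} and \ref{D}. All homology has rational coefficients.

\section{Recollections}\label{sec:recall}

\subsection{The maps $\tri^j$}
For a based finite complex $X$, let $D_j\subset X^j$ consist of the tuples with a repeated entry or an entry equal to $*$. Put
\[
\Hcal_j(X)=H_j(X^j,D_j)=H_j^{BM}(\conf_j(X\setminus\{*\})).
\]
Poincar\'e duality identifies $\Hcal_n(\Sigma_g)$ with $H^n(\conf_n(\Sigma_{g,*}))$. The cross product $\Hcal_i\otimes\Hcal_j\to\Hcal_{i+j}$ is associative, and is commutative up to a sign and a permutation of coordinates. For a based loop $\gamma$, the class $\tri^j(\gamma)\in\Hcal_j(X)$ is represented by the simplex
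\[
(t_1\le\dots\le t_j)\longmapsto(\gamma(t_1),\dots,\gamma(t_j)).
\]
We extend $\tri^j$ linearly to the group algebra, so that $\tri^0$ is the augmentation. All of this is natural for based maps.

We need two formulas from \cite[\S2.3 and \S2.5]{LS}. Subdividing the simplex gives
\begin{equation}\label{eq:product}
\tri^j(\xi\eta)=\sum_{i=0}^j\tri^i(\xi)\times\tri^{j-i}(\eta).
\end{equation}
For $j\ge2$, passing to the face $t_{j-1}=t_j$ gives a linear map $\partial:\Hcal_j\to\Hcal_{j-1}$ with
\begin{equation}\label{eq:face}
\partial\circ\tri^j=\pm\tri^{j-1}.
\end{equation}
For $\xi_1,\dots,\xi_k\in\Ical$, formula \eqref{eq:product} yields
\begin{equation}\label{eq:expand}
\tri^j(\xi_1\cdots\xi_k)=\sum_{\substack{n_1+\dots+n_k=j\\ n_1,\dots,n_k\ge1}}\tri^{n_1}(\xi_1)\times\dots\times\tri^{n_k}(\xi_k).
\end{equation}
In particular $\tri^j(\Ical^{j+1})=0$.

Put $K=\Ical\cap\ker\tri^n$, so that $\Ical^\cfg_n\cong\Ical/K$ and $K_k$ is the image of $K\cap\Ical^k$ in $A_k$. By \eqref{eq:face}, all of $\tri^0,\dots,\tri^n$ vanish on $K$. Hence $K$ is a two-sided ideal by \eqref{eq:product}. It is $\Gamma$-stable by naturality.

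\subsection{The graded group algebra}
Choose standard generators $\alpha_i,\beta_i$ of $\pi$. Their classes $a_i,b_i$ form a symplectic basis of $H$, with $a_i\cdot b_i=1$. Let $v\mapsto\widetilde v$ be the algebra map $T(H)\to\QQ\pi$ from the tensor algebra given by $a_i\mapsto\alpha_i-1$ and $b_i\mapsto\beta_i-1$. It induces an equivariant surjection from $T(H)$ onto the graded algebra $A=\bigoplus_kA_k$. By the surface relation, the invariant tensor
\[
\mu=\sum_{i=1}^g(a_i\otimes b_i-b_i\otimes a_i)
\]
vanishes in $A$, that is, $\widetilde\mu\in\Ical^3$.

\subsection{Symplectic representations}
As $\Sp_{2g}(\ZZ)$ is Zariski dense in $\Sp_{2g}$, every algebraic representation is graded by the characters of the diagonal torus. We call these \emph{multidegrees}: $a_i$ has multidegree $e_i\in\ZZ^g$ and $b_i$ has multidegree $-e_i$. Write $|\nu|=\sum_i\nu_i$ for $\nu\in\ZZ^g$. The following facts come from Weyl's construction \cite[\S17.3]{FH} and hold for every $g$.
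\begin{itemize}
\item[(W1)] The irreducibles $V_\lambda$ are indexed by the partitions $\lambda_1\ge\dots\ge\lambda_g\ge0$. The representation $V_\lambda$ has weight $|\lambda|$ and contains a non-zero vector of multidegree $\lambda$. All weights in $\Hom(H,V_\lambda)$ equal $|\lambda|\pm1$.
\item[(W2)] All weights in $H^{\otimes k}$ have the form $k-2r$ with $r\ge0$. The subspace $(H^{\otimes k})^{\le k-2r}$ is spanned by the tensors that have $\mu$ in each of $r$ disjoint pairs of slots and a basis vector $a_i$ or $b_i$ in each other slot.
\end{itemize}

\subsection{Johnson homomorphisms}\label{sec:tau}
By Labute's work \cite{Labute}, $J(j)$ is also the kernel of the action of $\Gamma$ on $\QQ\pi/\Ical^{j+1}$. Let $\phi\in J(j)$ with $j\ge1$. The identity
\begin{equation}\label{eq:leibniz}
(\phi-1)(\xi\eta)=(\phi\xi-\xi)\,\phi\eta+\xi\,(\phi\eta-\eta)
\end{equation}
shows that $\phi-1$ maps $\Ical^i$ into $\Ical^{i+j}$ and induces a derivation $\tau_j(\phi)$ of $A$ of degree $j$. The \emph{Johnson homomorphism} $\tau_j$ embeds $J(j)/J(j+1)$ equivariantly as a finitely generated subgroup of the space of such derivations, which is itself a subrepresentation of $\Hom(H,A_{j+1})$.

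Johnson \cite{Johnson} computed the image of $\tau_1$ to be $\Lambda^3H_1(\Sigma_g;\ZZ)$. Explicitly, for $g\ge3$ and integral classes $x,y,z\in H$, there is $\phi\in J(1)$ with
\begin{equation}\label{eq:johnson}
\tau_1(\phi)(h)=(x\cdot h)[y,z]+(y\cdot h)[z,x]+(z\cdot h)[x,y]\qquad(h\in H),
\end{equation}
where $[y,z]=yz-zy$.

\section{The graded kernel of $\tri^n$}\label{sec:kernel}

\subsection{Diagrams}
We refer to $a_1,\dots,a_g$ as \emph{letters}. The $b_i$ are not letters.

\begin{definition}
A diagram is a row of slots in which some disjoint pairs of non-adjacent slots are joined by chords, and every other slot carries a letter. A diagram with $k$ slots has a value in $A_k$, obtained by placing $\mu$ on each chord. The value of a formal $\QQ$-linear combination $u$ of diagrams is denoted by $\ev(u)$.
\end{definition}

Throughout, $u\ne0$ means that $u$ is non-zero as a formal combination.

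\begin{lemma}\label{lem:normal}
Let $m=k-2r\ge0$, and let $v\in A_k^{\le m}$ have multidegree $\nu$. If $|\nu|>m$, then $v=0$. If $|\nu|=m$, then $v$ is the value of a combination of diagrams with $r$ chords in which each $a_i$ occurs exactly $\nu_i$ times.
\end{lemma}

\begin{proof}
Write $v$ as a combination of images of the tensors in (W2). These are homogeneous, so we may keep only those of multidegree $\nu$. If such a tensor has a vector $b_i$ in $s$ of its $m$ unpaired slots, then $|\nu|=m-2s$. So there are none if $|\nu|>m$, and $s=0$ if $|\nu|=m$. Finally, a tensor with $\mu$ in two adjacent slots vanishes in $A$.
\end{proof}

\subsection{Lower bound for the kernel}

\begin{proposition}\label{prop:lower}
For $1\le k\le n$, we have $A_k^{\le3k-2(n+1)}\subset K_k$.
\end{proposition}

\begin{proof}
Put $r=n-k+1$, so that $k-2r=3k-2(n+1)$. By (W2), it suffices to show that $\tri^n(\widetilde v)=0$ when $v\in H^{\otimes k}$ has $\mu$ in $r$ disjoint pairs of slots. Expand $\tri^n(\widetilde v)$ by \eqref{eq:expand}, and consider the contribution of one tuple $(n_1,\dots,n_k)$. At most $n-k<r$ of the $n_i$ exceed $1$, so one of the $r$ pairs $(p,q)$ has $n_p=n_q=1$. Up to a sign and a permutation of coordinates, the contribution is then a cross product with a factor $\tri^2(\widetilde\mu)$. This factor is zero because $\widetilde\mu\in\Ical^3$.
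\end{proof}

\subsection{Upper bound for the kernel}
The opposite inclusion rests on the following statement, proved in the next section.

\begin{theorem}\label{thm:key}
Let $u\ne0$ be a combination of diagrams with $k\ge1$ slots, $r$ chords, and letters among $a_1,\dots,a_\ell$, where $\ell\ge0$ and $\ell+2r\le g$. Then $\ev(u)\notin K_k$ whenever $n\ge k+r$. In particular $\ev(u)\ne0$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{A} and \ref{C}]
Suppose that the inclusion in Proposition \ref{prop:lower} is strict. Then $K_k$ contains some $V_\lambda$ with $|\lambda|=k-2r>3k-2(n+1)$, that is, with $k+r\le n$. Let $\ell$ be the number of non-zero parts of $\lambda$. By (W1) and Lemma \ref{lem:normal}, $K_k$ contains $\ev(u)$ for a combination $u\ne0$ of diagrams with $r$ chords and letters among $a_1,\dots,a_\ell$. If $g\ge k$, then $\ell+2r\le|\lambda|+2r=k\le g$. If $k=n$, then $r=0$, and again $\ell+2r\le g$. Either case contradicts Theorem \ref{thm:key}.
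\end{proof}

\section{Removing chords}\label{sec:chords}

\subsection{Diagrams without chords}

\begin{lemma}\label{lem:wedge}
Let $1\le j\le n$, and let $u\ne0$ be a combination of words of length $j$ in $a_1,\dots,a_g$. Then $\ev(u)\notin K_j$.
\end{lemma}

\begin{proof}
Since $\tri^j$ vanishes on $K+\Ical^{j+1}$, it suffices to show that $\tri^j(\widetilde u)\ne0$. Map $\Sigma_g$ to a wedge $Y$ of $g$ circles, sending $\alpha_i$ to the $i$th circle and $\beta_i$ to the base point. By \eqref{eq:expand}, the word $a_{i_1}\cdots a_{i_j}$ contributes $\tri^1(\alpha_{i_1})\times\dots\times\tri^1(\alpha_{i_j})$. Its image in $\Hcal_j(Y)$ is the fundamental class of a non-empty union of components of the $j$-manifold $\conf_j(Y\setminus\{*\})$, namely those where the $s$th point lies on the $i_s$th circle for every $s$. Different words give disjoint unions, so these classes are linearly independent.
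\end{proof}

\subsection{The Torelli action on diagrams}
For three distinct letters $x,y,z$, put
\[
t=x\otimes[y,z]+y\otimes[z,x]+z\otimes[x,y]-[y,z]\otimes x-[z,x]\otimes y-[x,y]\otimes z .
\]
The twelve monomials of $t$ are the orderings of $x,y,z$, cut into a single letter and a pair. Define a linear operator $\delta=\delta_{xyz}$ on combinations of diagrams as the sum, over all chords, of the following operation: erase the chord, write the two tensor factors of $t$ in its left and right ends, and split the slot that receives two letters into two slots. Thus $\delta$ adds one slot and removes one chord.

\begin{lemma}\label{lem:stable}
If $\ev(u)\in K_k$, then $\ev(\delta u)\in K_{k+1}$.
\end{lemma}

\begin{proof}
Take $\phi$ as in \eqref{eq:johnson} and put $d=\tau_1(\phi)$. Then $d(a_i)=0$ for all $i$, and
\[
(d\otimes1+1\otimes d)\mu=\sum_i\big(a_i\otimes d(b_i)-d(b_i)\otimes a_i\big)=t.
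\]
The Leibniz rule gives $d(\ev(u))=\ev(\delta u)$. So if $\xi\in K\cap\Ical^k$ represents $\ev(u)$, then $\phi\xi-\xi\in K\cap\Ical^{k+1}$ represents $\ev(\delta u)$.
\end{proof}

It remains to rule out cancellation. Part (b) below serves only to save one letter: in Theorem \ref{C} it is needed just for the trivial representation when $g=k$.

\begin{lemma}\label{lem:nonzero}
Let $u\ne0$ be a combination of diagrams with $k$ slots and $r\ge1$ chords.
\begin{itemize}
\item[(a)] If $x$ and $y$ do not occur in $u$, then $\delta u\ne0$. (The letter $z$ may occur.)
\item[(b)] If no letter occurs in $u$, then $r\ge2$ and $\delta^2u\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Among all chords $(p,q)$, $p<q$, of all diagrams in $u$, choose one with $q$ minimal. Consider a term in the expansion of $\delta u$ that has $x$ in slot $p$ and $y$ in slot $q$, and let $(p',q')$ be the chord that was erased. The letters $x$ and $y$ are new and not adjacent, so the monomial used was one of
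\[
x\otimes yz,\qquad x\otimes zy,\qquad xz\otimes y,\qquad zx\otimes y.
\]
The last three put $y$ in slot $q'+1>q$. So it was the first, and $(p',q')=(p,q)$. The terms in question therefore arise from the diagrams of $u$ containing $(p,q)$ by writing $x\otimes yz$ on that chord. Distinct diagrams give distinct results, so these terms do not cancel.

(b) Let $E$ be a diagram in $u$. Its slots $1$ and $2$ are the left ends of two different chords. Write $xy\otimes z$ on the first and $yz\otimes x$ on the second. The resulting diagram $W$ begins with $xyyz$ and has two further letters, $x$ and $z$. Its fifth slot does not carry $x$, because slots $2$ and $3$ of $E$ are not joined.

An occurrence of $W$ in the expansion of $\delta^2u$ divides these six letters into two monomials of $t$, and the division is determined by the two pairs. A pair consists of distinct adjacent letters. The only candidates are $xy$ in slots $1,2$, then $yz$ in slots $3,4$, and the two further letters if they are adjacent, in which case we call them $P$.

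Choosing $xy$ and $yz$ gives back $E$. The other two choices give the divisions
\[
\{xy\otimes z,\ y\otimes P\}\qquad\text{and}\qquad\{x\otimes yz,\ y\otimes P\}.
\]
These come from one and the same diagram, in which slot $1$ is joined to slot $3$ and slot $2$ to the slot of $P$. They cancel, as $xy\otimes z$ and $x\otimes yz$ have opposite signs in $t$. Two chords can be erased in either order, so the coefficient of $W$ in $\delta^2u$ is twice that of $E$ in $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
We apply $r$ operators $\delta_{xyz}$ to $u$, keeping the result non-zero. If $\ell\ge1$, use Lemma \ref{lem:nonzero}(a) $r$ times, each time with $z=a_1$ and two new letters $x,y$. This takes $\ell+2r\le g$ letters in all. If $\ell=0$, use part (b) once with $a_1,a_2,a_3$, and then part (a) $r-2$ times as before. This takes $2r-1\le g$ letters.

The outcome is a combination $u'\ne0$ of words of length $k+r\le n$. If $\ev(u)\in K_k$, then $\ev(u')\in K_{k+r}$ by Lemma \ref{lem:stable}, contradicting Lemma \ref{lem:wedge}.
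\end{proof}

This completes the proof of Theorems \ref{A} and \ref{C}.

\section{Consequences for the Johnson filtration}\label{sec:johnson}

By \cite[Theorem 1.5]{LS}, the space $\Hcal_n(\Sigma_g)$ is spanned, up to permutations of coordinates, by cross products of classes $\tri^j(\xi)$ with $\xi\in\Ical$ and $j\le n$. These classes depend only on $\xi$ modulo $K$. So, as observed in \cite{LS}, $J^\cfg(n)$ is the kernel of the action of $\Gamma$ on $\Ical/K$.

Fix $2\le k\le n$. For $k\le j\le n+1$, define normal subgroups of $\Gamma$ by
\[
G_j=\{\phi\in J(k-1):(\phi-1)\Ical\subset K+\Ical^j\}.
\]
They descend from $G_k=J(k-1)$ to $G_{n+1}=J(k-1)\cap J^\cfg(n)$, and $\ker f_k$ is the image of $G_{n+1}$ in $J(k-1)/J(k)$.

\subsection{Lower bound for $\ker f_k$}

\begin{proposition}\label{prop:lift}
The image of $L_k$ in $Q=(J(k-1)/J(k))/\ker f_k$ is finite. It is trivial if $k=n$.
\end{proposition}

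\begin{proof}
Let $k\le j\le n$ and $\phi\in G_j$. Since $K$ is an ideal, \eqref{eq:leibniz} shows that $\phi-1$ induces a linear map
\[
H=\Ical/\Ical^2\longrightarrow(K+\Ical^j)/(K+\Ical^{j+1})=A_j/K_j .
\]
This map is additive in $\phi$, because $\phi\psi-1=(\phi-1)\psi+(\psi-1)$ and $G_j$ acts trivially on $H$. We obtain an equivariant embedding
\begin{equation}\label{eq:embed}
G_j/G_{j+1}\hookrightarrow\Hom(H,A_j/K_j).
\end{equation}
By Proposition \ref{prop:lower} and parity, all weights in $A_j/K_j$ are at least $3j-2n$. By (W1), all weights in the target of \eqref{eq:embed} are then at least $3k-2n-1$.

The group $Q$ has a finite filtration whose graded pieces are equivariant quotients of the $G_j/G_{j+1}$. So the same bound holds for the weights in $Q\otimes\QQ$. But $L_k$ is finitely generated and has weights at most $3k-2n-3$, so its image in $Q$ is finite. If $k=n$, then $Q=G_n/G_{n+1}$, which is torsion-free by \eqref{eq:embed}.
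\end{proof}

\subsection{Upper bound for $\ker f_k$}

\begin{lemma}\label{lem:der}
Let $g\ge k+1$ and $m=k-2r$ with $r\ge1$. In the space of derivations $d$ of $A$ with $d(H)\subset A_k^{\le m}$, all weights are at most $m-1$.
\end{lemma}

\begin{proof}
The space is zero if $m<0$, so let $m\ge0$. By (W1) and parity, we need only exclude a derivation $d\ne0$ whose multidegree is a partition $\lambda$ of $m+1$. Apply Lemma \ref{lem:normal} to $d(a_i)$ and $d(b_i)$, which have multidegrees $\lambda+e_i$ and $\lambda-e_i$. It gives $d(a_i)=0$ and $d(b_i)=\ev(u_i)$, where $u_i$ is a combination of diagrams with $r$ chords and letters among $a_1,\dots,a_{m+1}$, and $u_i=0$ for $i>m+1$. Some $u_i$ is non-zero. Applying $d$ to the relation $\mu=0$ gives
\[
\ev(u)=0,\qquad\text{where }u=\sum_i(a_iu_i-u_ia_i)
\]
and products denote concatenation of diagrams.

Let $p$ be the leftmost slot that is the end of a chord in any diagram of any $u_i$. A diagram with a chord at slot $p$ occurs in $\sum_iu_ia_i$, where nothing cancels since the last letter records $i$. None occurs in $\sum_ia_iu_i$. Hence $u\ne0$. As $(m+1)+2r=k+1\le g$, this contradicts the last assertion of Theorem \ref{thm:key}.
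\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{D}]
Proposition \ref{prop:lift} gives $N\cdot L_k\subset\ker f_k$ for some $N\ge1$, with $N=1$ if $k=n$. This proves Theorem \ref{B} and all but the last assertion of Theorem \ref{D}. Now let $g\ge k+1$. For $\phi\in G_{k+1}$, the derivation $\tau_{k-1}(\phi)$ maps $H$ into $K_k$, which equals $A_k^{\le3k-2(n+1)}$ by Theorem \ref{C}. Lemma \ref{lem:der}, with $r=n-k+1$, then gives
\[
\ker f_k\subset G_{k+1}/J(k)\subset L_k .
\]
So $N\cdot L_k$ has finite index in $\ker f_k$.
\end{proof}

\begin{remark}\label{rem:compare}
The sequence constructed in \cite[\S5]{Stavrou} uses the groups $C_k'\supset C_k$, where $C_k'$ is the kernel of the action of $\Gamma/J(k)$ on $\Ical/(K+\Ical^{k+1})$. The kernel of $C'_k\to C'_{k-1}$ is $G_{k+1}/J(k)$. It contains $L_k$ by \eqref{eq:embed} with $j=k$, and so equals $L_k$ if $g\ge k+1$. Since $K_1=0$, we have $C_1=C_1'=1$, and by induction $C_k$ has finite index in $C'_k$ for $g\ge k+1$. Consequently $C'_k\to C'_{k-1}$ has finite cokernel for $g\ge k$. We make no claim about this cokernel when $g<k$; the argument for its finiteness in \cite{Stavrou} also relies on an equality proved there only in large genus. With the groups $C_k$ the question does not arise, as every $f_k$ is surjective.
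\end{remark}

\end{document}
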